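\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\diag}{\mathrm{diag}}

\title{Groupification of orbifold selection rules is complete at two loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the loop order at which non-invertible orbifold selection rules reduce to their residual group-like symmetry. For a finite subgroup of $SU(3)$, all couplings allowed by this symmetry appear by one loop, unless the group is $\Delta(6N^2)$ with $N=6,9,12,\dots$ or $\Sigma(360\times3)$. These groups require exactly two loops, and we classify the couplings concerned for any number of external fields. We then treat the full space group selection rule. For every six-dimensional toroidal orbifold with point group in $SU(3)$, with any lattice and any roto-translations, we prove that the two-loop rule is equivalent to conservation of the residual Abelian charges. The bound is attained by twisted sectors of $T^6/\Delta(216)$ and $T^6/SL(2,3)$. Thus, when all sectors propagate, these rules produce at most three levels of loop hierarchy.
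\end{abstract}

\section{Introduction}

Selection rules are a basic way to explain why some couplings are small and others are absent. On an orbifold, a closed string is labeled by a conjugacy class of the orbifold group. A tree-level coupling requires that the product of the classes contain the identity \cite{HV,DFMS}. Such rules are in general non-invertible, and they have recently been studied in heterotic compactifications \cite{KNO,OP}.

Loop effects weaken these rules \cite{KTZ,HMM,FKO}. Kaidi, Tachikawa and Zhang \cite{KTZ} showed that an $L$-loop amplitude vanishes unless the product of the classes contains a product of $L$ commutators. For large $L$, only the ``groupification'' survives, and it equals the Abelianization of the group. They identified the order at which this happens with the commutator width. This width is one for the non-Abelian finite subgroups of $SU(2)$, but it is unbounded among finite groups.

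Dong, Kobayashi, Miyamoto, Nishida and Otsuka \cite{DKMNO} applied this framework to point group selection rules with vanishing shifts. They found the one-loop cubic couplings for $S_3$, $D_4$, $T_7$, $A_4$, $\Delta(27)$, $S_4$ and $\Delta(54)$, together with approximate symmetries controlling them. In all seven examples, one loop generates every remaining cubic coupling allowed by the groupification. Since then, the spurion analysis of Refs.~\cite{SXZ,SX} has been extended to general commutative fusion algebras \cite{Xu}. The Abelianization of the space group \cite{RV} has also been computed for all 331 non-Abelian geometries with $\mathcal N=1$ supersymmetry \cite{HLPR}. These works give charges, and hence necessary conditions on couplings. They leave open the order at which a neutral coupling appears on a general orbifold, although this order sets its size.

In this paper, we answer this question for $SU(3)$ holonomy. Theorem~\ref{thm:point} covers all finite subgroups of $SU(3)$. It shows that the one-loop behavior found in Ref.~\cite{DKMNO} holds for all $n$-point couplings, with one infinite series of exceptions and one further exception. Theorem~\ref{thm:space} removes the restriction to vanishing shifts. It shows that two loops suffice for every six-dimensional space group with point group in $SU(3)$, which includes all the geometries of Ref.~\cite{FRTV}. Many finite groups containing non-commutators in their derived subgroups are known \cite{KM}, among them $\Sigma(360\times3)$ \cite{LOST2}. To our knowledge, the classification for $SU(3)$, the list of two-loop couplings and the bound for space groups are new.

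Section~\ref{sec:loop} defines the loop order of a coupling and prepares two lemmas. Point groups are studied in Section~\ref{sec:point} and space groups in Section~\ref{sec:space}. Section~\ref{sec:phys} discusses physical implications, and Section~\ref{sec:con} concludes. Two parts of the proof of Theorem~\ref{thm:space} are given in Appendices~\ref{app:Pauli} and~\ref{app:D}.

\section{Non-invertible selection rules and loop orders}
\label{sec:loop}

Let $\Gamma$ be a group. We write $[x,y]=xyx^{-1}y^{-1}$ and denote the derived subgroup by $\Gamma'$. The commutator width $w(\Gamma)$ is the least $L$ such that every element of $\Gamma'$ is a product of $L$ commutators.

\subsection{Loop order of a coupling}

As in Refs.~\cite{KTZ,DKMNO}, we introduce a field $\phi_C$ for every conjugacy class $C$, with conjugate field $\phi_{C^{-1}}$. A cubic vertex is allowed when the product of its three classes contains $1$. We define
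\begin{equation}
\ell(C_1,\dots,C_n)=\min\{L\ |\ C_1\cdots C_n\text{ contains a product of $L$ commutators}\}.
\end{equation}
This is finite precisely when the coupling is \emph{neutral} under $\mathrm{Gr}[\mathrm{Conj}(\Gamma)]=\Gamma/\Gamma'$. Its largest finite value is $w(\Gamma)$.

By Ref.~\cite{KTZ}, no diagram with fewer than $\ell$ loops contributes. We also need the converse, which is the familiar gluing property of flat bundles on surfaces.

\begin{lemma}\label{lem:graph}
Consider any connected trivalent graph with $L\geq\ell(C_1,\dots,C_n)$ loops and external lines $C_1,\dots,C_n$. Its internal lines can be labeled so that every vertex is allowed.
\end{lemma}

\begin{proof}
A commutator is the product of an element and a conjugate of its inverse. Hence there are classes $D_i$ with $1\in C_1\cdots C_n\prod_{i=1}^LD_iD_i^{-1}$. Cut $L$ lines to obtain a tree, and label the two ends of the $i$-th line by $D_i$ and $D_i^{-1}$. If the tree has three legs, we are done. Otherwise, some vertex carries two legs, with labels $C$ and $\tilde C$. Since products of classes commute, there are $g\in C$, $\tilde g\in\tilde C$ and representatives of the other legs with $g\tilde g\cdots=1$. Label the third line of that vertex by the class of $g\tilde g$, remove the vertex, and use induction.
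\end{proof}

These diagrams do not cancel identically. Take Euclidean scalar fields with independent cubic couplings, positive regulated massive propagators and zero external momenta. An $L$-loop graph has $V=n+2L-2$ vertices. It contributes $(-1)^V$ times a positive number times a monomial in the couplings, so all contributions to a given monomial have the same sign. Thus, for $n\geq3$, the expansion of the amplitude starts at degree exactly
\begin{equation}\label{eq:degree}
n-2+2\ell .
\end{equation}
For $\ell\geq1$, the same holds for its one-particle irreducible part, because the graph in Lemma~\ref{lem:graph} is arbitrary. We therefore call $\ell$ the \emph{loop order}.

\subsection{Groups with an Abelian normal subgroup}

We use the following standard facts on the Schur multiplier $H_2(P)=H_2(P,\Z)$ of a finite group \cite{Brown}. If $K$ is central in $E$ and $E/K=P$, then $E'\cap K$ is the image of a natural map $H_2(P)\to K$. Moreover, $H_2(P)$ is generated by the images of the multipliers of the Sylow subgroups. The multiplier is trivial for cyclic groups, $S_3$ and $Q_8$. It is $\Z_2$ for $\Z_2^2$, $A_4$, $S_4$ and $PSL(2,7)$, and it is $\Z_3$ for $\Z_3^2$.

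Let $\Lambda$ be an Abelian normal subgroup of $\Gamma$, written additively, and let $P=\Gamma/\Lambda$. For a subgroup $H\subset P$, put
\begin{equation}
I_H=\sum_{h\in H}(1-h)\Lambda .
\end{equation}
This subgroup is $H$-invariant. It suffices to sum over generators of $H$, since $1-gh=(1-g)h+(1-h)$. The group $\Gamma/I_P$ is a central extension of $P$, and $I_P\subset\Gamma'$. The next lemma is a standard type of calculation in the theory of word maps (see, e.g., Ref.~\cite{Segal}).

\begin{lemma}\label{lem:lift}
Let the images of $x_1,y_1,\dots,x_L,y_L\in\Gamma$ generate $H\subset P$. When these elements vary over their cosets of $\Lambda$, the product $\prod_i[x_i,y_i]$ runs over exactly one coset of $I_H$. In particular:
\begin{itemize}
\item[(a)] If $P$ is generated by the image of one element $x$, then $\Gamma'=\{[u,x]\ |\ u\in\Lambda\}$.
\item[(b)] If $P=S_3$, then $\Gamma'\cap\Lambda=I_P$, and the commutators lying in $\Lambda$ form the set $\bigcup_{h\in S_3}(1-h)\Lambda$. Every element of $\Gamma'$ over a 3-cycle is a commutator $[x,y]$, with $x$ over a 3-cycle and $y$ over a transposition.
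\end{itemize}
\end{lemma}

\begin{proof}
Let $L=1$, and let $\alpha,\beta$ be the images of $x,y$. For $u,v\in\Lambda$,
\begin{equation}
[ux,vy]\,[x,y]^{-1}=\alpha\left\{(1-\beta)\alpha^{-1}u+(1-\beta\alpha^{-1}\beta^{-1})v\right\}.
\end{equation}
The elements $\beta$ and $\beta\alpha^{-1}\beta^{-1}$ generate $H$, so the right-hand side runs over $\alpha I_H=I_H$. For general $L$, use
\begin{equation}\label{eq:cosets}
(I_{H_1}g_1)(I_{H_2}g_2)=(I_{H_1}+I_{H_2})\,g_1g_2\qquad\text{for $g_1$ over $H_1$},
\end{equation}
which holds because $H_1$ acts trivially on $\Lambda/I_{H_1}$.

In (a) and (b), we have $H_2(P)=0$ and hence $\Gamma'\cap\Lambda=I_P$. This proves (a). In $S_3$, commuting pairs generate cyclic subgroups, which gives the commutators in $\Lambda$. Each 3-cycle is the commutator of a 3-cycle and a transposition. Such a pair generates $S_3$, which gives the last statement.
\end{proof}

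\section{Loop effects in point group selection rules}
\label{sec:point}

Let $\omega=e^{2\pi i/3}$, and let $b$ be a cyclic permutation matrix. Let $c$ be minus the matrix exchanging the first two coordinates. Up to conjugation, a finite subgroup $G\subset SU(3)$ is one of the following \cite{YY,GL13,GL10}, where $A$ denotes a normal subgroup of diagonal matrices.
\begin{itemize}
\item Type (A): a diagonal group.
\item Type (B): a non-Abelian subgroup of $U(2)$, embedded by $g\mapsto\diag(g,\det g^{-1})$.
\item Type (C): an irreducible group $A\rtimes\langle b\rangle$.
\item Type (D): an irreducible group $A\rtimes\langle b,c\rangle$, with $\langle b,c\rangle\cong S_3$.
\item Exceptional: $\Sigma(36\times3)$, $\Sigma(72\times3)$, $\Sigma(216\times3)$, $\Sigma(360\times3)$, $A_5$, $PSL(2,7)$, or the product of one of the last two with $\Z_3$.
\end{itemize}

We need the possible $A$ in types (C) and (D). The diagonal torus is $\mathbb C/R$, where $R\cong\Z[\omega]$ is the root lattice and $b$ acts as $\omega$. Since $\Z[\omega]$ is a principal ideal domain, $A=\mu^{-1}R/R$ for some $\mu\in\Z[\omega]$. In particular, $A$ is generated by one element $a$ and its conjugate $bab^{-1}$. In type (D), the ideal $(\mu)$ is also invariant under complex conjugation. Hence $\mu$ is $N$ or $N\sqrt{-3}$ up to a unit, and
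\begin{equation}\label{eq:A}
A=A_N=\tfrac1NR/R\qquad\text{or}\qquad A=\tilde A_N=\tfrac1NW/R,
\end{equation}
where $W$ is the weight lattice. The first case gives $\Delta(6N^2)$.

\subsection{$D_N$, $T_N$, $\Delta(3N^2)$ and subgroups of $U(2)$}
\label{sec:easy}

Lemma~\ref{lem:lift}(a) gives $w(G)\leq1$ for types (A) and (C). It also covers the series $D_N$, $T_N$ and $\Delta(3N^2)$.

For type (B), note that rescaling matrices by phases does not change their commutator. Hence $G$ has the same commutators as the finite group $(U(1)\cdot G)\cap SU(2)$. The non-Abelian finite subgroups of $SU(2)$ have width one \cite[Section 3.1]{KTZ}, so $w(G)=1$.

\subsection{$\Delta(6N^2)$ and other groups of type (D)}
\label{sec:typeD}

\subsubsection{Commutators}

We apply Lemma~\ref{lem:lift}(b) with $\Lambda=A$. The weight lattice satisfies $(1-h)W\subset R=(1-b)W$ for all $h\in S_3$. Thus, for $A=\tilde A_N$, we have $I_{S_3}=(1-b)A$ and $w(G)=1$.

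For $G=\Delta(6N^2)$, put $\eta=e^{2\pi i/N}$ and write
\begin{equation}
(i,j,k)=\diag(\eta^i,\eta^j,\eta^k),\qquad i+j+k\equiv0\pmod N .
\end{equation}
Then $(1-c)A_N=\{(j,-j,0)\}$. The three transpositions therefore give exactly the diagonal elements with an eigenvalue $1$. These generate $A_N$, so $G'=A_N\rtimes\langle b\rangle$. The kernel of $1-b$ consists of the scalar matrices in $A_N$. If $3\nmid N$, it is trivial, so $(1-b)A_N=A_N$ and $w(G)=1$.

If $3\mid N$, define
\begin{equation}
\nu(i,j,k)=i-j\pmod 3 .
\end{equation}
This homomorphism is invariant under 3-cycles and changes sign under transpositions. It vanishes on $(1-b)A_N$, which has index three, so $(1-b)A_N=\ker\nu$. The non-commutators in $G'$ thus form the set
\begin{equation}\label{eq:X}
X_N=\{g\in A_N\ |\ \nu(g)\neq0,\ \det(1-g)\neq0\}.
\end{equation}
There are $2N^2/3$ elements with $\nu\neq0$, and $2N$ of them have an eigenvalue $1$. Hence
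\begin{equation}
|X_N|=\tfrac23N(N-3).
\end{equation}
The set is empty for $\Delta(54)$, the example with $3\mid N$ examined in Ref.~\cite{DKMNO}. It is non-empty for every larger multiple of three. Each $g\in X_N$ is the product of the two commutators $gb^{-1}$ and $b$, so $w(G)=2$ for $N=6,9,\dots$.

\subsubsection{Loop effects}

Let $3\mid N$, and consider a neutral coupling among the classes of $g_1,\dots,g_n$. Its loop order is two exactly when the product of the classes is contained in $X_N$. We show that this is equivalent to
\begin{equation}\label{eq:twoloop}
\begin{aligned}
&\text{(i) all $g_i$ lie in $A_N$,}\\
&\text{(ii) exactly one $g_i$ has $\nu(g_i)\neq0$,}\\
&\text{(iii) $g_1\otimes\cdots\otimes g_n$ has no eigenvalue $1$.}
\end{aligned}
\end{equation}
If (i) fails, the image of the product in $S_3$ consists of at least two even permutations. It therefore contains a 3-cycle, and $\ell\leq1$. Now assume (i). The values of $\nu$ on the product are $\sum_i\pm\nu(g_i)$, with arbitrary signs. They avoid zero modulo three exactly when (ii) holds. Finally, the eigenvalues occurring in the product are the products of one eigenvalue of each $g_i$. They avoid $1$ exactly when (iii) holds.

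\subsubsection{Example: $\Delta(216)$}
\label{sec:216}

The group with $N=6$ preserves the lattice $\Z[\omega]^3$, so it defines a toroidal orbifold. Put
\begin{equation}
z=(2,2,2),\qquad g_0=(5,0,1),\qquad g_1=zg_0=(1,2,3),\qquad g_2=z^2g_0=(3,4,5).
\end{equation}
The set $X_6$ consists of the classes of $g_1$ and $g_2$, which are the $\Z_6$-II twist and its inverse. A non-central element of $\ker\nu$ has two opposite eigenvalues, while an element with $\nu\neq0$ has entries of all three residues modulo three. Together they violate (iii). Hence all classes but one in a two-loop coupling are central. Table~\ref{tab:216} lists the resulting cubic couplings.

\begin{table}[ht]
\centering
\caption{The twelve 3-point couplings of $\mathrm{Conj}(\Delta(216))$ that first appear at two loops.}
\label{tab:216}
\begin{tabular}{|c|c|c|}\hline
two central classes & third class & types\\ \hline\hline
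$(1,1)$, $(z,z^2)$ & $g_1$, $g_2$ & 4\\ \hline
$(1,z)$, $(z^2,z^2)$ & $g_0$, $g_1$ & 4\\ \hline
$(1,z^2)$, $(z,z)$ & $g_0$, $g_2$ & 4\\ \hline
\end{tabular}
\end{table}

\subsection{$\Sigma(36\times3)$, $\Sigma(72\times3)$ and $\Sigma(216\times3)$}
\label{sec:Hesse}

By the Frobenius formula \cite{Isaacs}, the number of solutions of $[x,y]=g$ is $|G|f_G(g)$, where
\begin{equation}
f_G(g)=\sum_{\chi\in\mathrm{Irr}(G)}\frac{\chi(g)}{\chi(1)} .
\end{equation}
The three groups contain $\Delta(54)$ and have $\Delta(27)$ as a normal subgroup \cite{GL10}. The quotients are $Q=\Z_4$, $Q_8$ and $SL(2,3)$, acting naturally on $\Delta(27)/\Z_3\cong\F_3^2$. By Section~\ref{sec:typeD}, the elements of $\Delta(27)$ are already commutators in $\Delta(54)$.

Let $g\in G'$ have image $q\neq1$ in $Q'\subset Q_8$. Then $q$ fixes no non-trivial character of $\F_3^2$. There are three kinds of irreducible representations of $G$.
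\begin{itemize}
\item Those trivial on $\Delta(27)$ contribute $f_Q(q)$.
\item Those trivial on the center but not on $\Delta(27)$ contribute zero, since $g$ permutes their $\F_3^2$ eigenspaces without fixing any.
\item The others are $\mathbf3\otimes\rho$ and $\bar{\mathbf3}\otimes\rho$, with each $\rho\in\mathrm{Irr}(Q)$ occurring once. This follows from Gallagher's theorem \cite{Isaacs}, since $\mathbf 3$ and $\bar{\mathbf 3}$ restrict to the only two faithful irreducible representations of $\Delta(27)$.
\end{itemize}
We obtain
\begin{equation}
f_G(g)=f_Q(q)\left(1+\tfrac23\,\mathrm{Re}\,\mathrm{tr}\,g\right).
\end{equation}
Each character of $\F_3^2$ occurs once in $\mathbf3\otimes\bar{\mathbf3}$, so the same permutation argument gives $|\mathrm{tr}\,g|^2=1$. Also $f_Q(q)>0$, because $Q$ embeds in $SU(2)$. Therefore $f_G(g)>0$ and $w(G)=1$.

\subsection{$A_5$, $PSL(2,7)$ and $\Sigma(360\times3)$}

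Every element of a non-Abelian finite simple group is a commutator \cite{LOST1}. This settles $A_5$, $PSL(2,7)$ and their products with $\Z_3$.

The group $\Sigma(360\times3)$ is the triple cover of $A_6$, one of the exceptions found in Ref.~\cite{LOST2}. We recall the calculation. For the standard lift $g$ of each class of $A_6$, the character table \cite{Atlas} gives $f_G(\omega^kg)=f_0+2\cos(2\pi k/3)f_1$, with
\begin{equation}
\begin{array}{c|ccccc}
\text{order in }A_6&1&2&3&4&5\\ \hline
f_0&7&59/45&21/20&32/45&73/72\\
f_1&5&-13/45&0&32/45&7/18
\end{array}
\end{equation}
Thus the non-commutators are the 180 elements of order 12. Since more than half of the elements are commutators, $w(G)=2$.

Suppose that $C_1\cdots C_n$ contains only elements of order 12. The nine-dimensional character $\psi$ of $A_6$ equals $1$ on them. Averaging $\psi/9$ over the product gives $\prod_i(\psi(C_i)/9)=1/9$. Since $|\psi|\leq1$ on non-central classes, exactly one $C_i$ is non-central.

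\subsection{Generic properties for point groups}

We have proved the following result.

\begin{theorem}\label{thm:point}
Let $G\subset SU(3)$ be finite. Every neutral $n$-point coupling has loop order at most one, except in the following cases, where it has loop order exactly two:
\begin{itemize}
\item $G=\Delta(6N^2)$ with $N=6,9,12,\dots$, and the classes satisfy Eq.~\eqref{eq:twoloop};
\item $G=\Sigma(360\times3)$, exactly one class is non-central, and the product of the classes consists of elements of order 12.
\end{itemize}
\end{theorem}

By rescaling with phases, the bound $w(G)\leq2$ extends to all finite subgroups of $U(3)$.

\section{Loop effects in space group selection rules}
\label{sec:space}

We now include the shifts. Let $S$ be a space group with lattice $\Lambda\cong\Z^6$ and point group $P=S/\Lambda\subset SU(3)$. The extension need not split, so roto-translations are allowed. The loop order in $S$ can be larger than the loop order in $P$, as we will see in examples. Nevertheless, the same upper bound holds.

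\begin{theorem}\label{thm:space}
For every such space group, $w(S)\leq2$. Thus a coupling of any number of strings satisfies the two-loop space group selection rule if and only if it is neutral under $S/S'$.
\end{theorem}

\subsection{Reduction to a finite problem}
\label{sec:reduction}

The elements of $P$ have integral characteristic polynomials on $\mathbf3\oplus\bar{\mathbf3}$. An eigenvalue of order $m$ and multiplicity $r$ therefore satisfies $r\varphi(m)\leq6$, where $\varphi$ is Euler's function. In particular,
\begin{equation}\label{eq:CR}
\text{a repeated eigenvalue on $\mathbf3\oplus\bar{\mathbf3}$ has order $1,2,3,4$ or $6$.}
\end{equation}
An element of order five would have an eigenvalue $1$. It would then have the form $\diag(\zeta,\zeta^{-1},1)$, contradicting Eq.~\eqref{eq:CR}. The group $\Z_3\times PSL(2,7)$ has an eigenvalue of order 21, and $\Sigma(216\times3)$ has a repeated eigenvalue of order nine. The only exceptional groups left are $\Sigma(36\times3)$, $\Sigma(72\times3)$ and $PSL(2,7)$.

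In Eq.~\eqref{eq:A}, $A_N$ contains $\diag(\eta,\eta^{-1},1)$, and $\tilde A_N$ contains $\diag(\zeta,\zeta,\zeta^{-2})$ with $\zeta$ of order $3N$. The cases with $N=1$ are reducible. The groups of type (D) left are thus $S_4$, $\Z_3\times S_4$, $\Delta(54)$, $\Delta(96)$ and $\Delta(216)$.

Next, define
\begin{equation}
E=S/I_P,\qquad K=\Lambda/I_P,\qquad M=E'\cap K .
\end{equation}
Here $K$ is central in $E$, and $E'=S'/I_P$ is finite. A commutator in $E$ depends only on the images $\alpha,\beta\in P$ of its entries, and we denote it by $[\alpha,\beta]_E$. We call $g\in E'$ \emph{good} if
\begin{equation}\label{eq:good}
g=[\alpha,\beta]_E\,[\alpha',\beta']_E\qquad\text{with}\qquad I_{\langle\alpha,\beta,\alpha',\beta'\rangle}=I_P .
\end{equation}
By Lemma~\ref{lem:lift}, every element of $S$ over a good element is a product of two commutators. The second condition in Eq.~\eqref{eq:good} is automatic if the four twists generate $P$.

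We write $\hat H$ for the preimage in $E$ of $H\subset P$. The following is a special case of Ganea's exact sequence.

\begin{lemma}\label{lem:center}
Let $Z=\langle z\rangle$ be central in $H\subset P$, and assume $|H'|=|H_2(H/Z)|\,|(H/Z)'|$. Then $\hat H'\cap K$ is the image of $H$ under the homomorphism $\tau(u)=[z,u]_E$.
\end{lemma}

\begin{proof}
The map $\tau$ takes central values, so it is a homomorphism. The group $\hat H/\tau(H)$ is a central extension of $H/Z$. Its derived subgroup therefore has order at most $|H'|$. It maps onto $H'$, so this map is injective.
\end{proof}

The lemma applies to $\Delta(27)$. It also applies to $H\subset U(2)$, with $Z$ its scalar subgroup, when $H/Z=\Z_2^2$, $A_4$ or $S_4$. In these cases $|H'|=2$, $8$ or $24$.

\subsection{Cyclic extensions of Abelian groups}
\label{sec:cyclic}

Suppose that $P$ is generated by two elements and has an Abelian normal subgroup $A$ with $P/A\cong\Z_m$. This includes types (A) and (C). By the Euclidean algorithm, we can choose generators $\alpha,\beta$ with $\alpha\in A$. Then $A$ is generated by $\beta^m$ and the conjugates $\alpha_j=\beta^j\alpha\beta^{-j}$.

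The commutator map $A\times A\to K$ is bilinear and invariant under conjugation. Hence $\hat A'$ is generated by
\begin{equation}
[\alpha_i,\alpha_j]_E=[\alpha_{i-j},\alpha]_E,\qquad[\beta^m,\alpha_j]_E=[\beta^m,\alpha]_E .
\end{equation}
It follows that $\hat A'=\{[u',\alpha]_E\ |\ u'\in A\}$. Applying Lemma~\ref{lem:lift}(a) to $E/\hat A'$, we find that every element of $E'$ has the form
\begin{equation}
[u,\beta]_E\,[u',\alpha]_E,\qquad u,u'\in A .
\end{equation}
Thus all elements of $E'$ are good.

\subsection{Subgroups of $U(2)$}
\label{sec:U2}

Let $P$ be of type (B), with scalar subgroup $Z=\langle z\rangle$. Then $P/Z\subset SO(3)$ is $D_m$, $A_4$ or $S_4$. Any subgroup mapping onto $P/Z$ contains $P'$.

Gasch\"utz's lemma \cite{Gas} states that, for a finite group with two generators, every generating pair of a quotient lifts to a generating pair. Suppose that $P/P'$ has two generators. Then we can multiply lifts of two generators of $P/Z$ by scalars so that they generate $P/P'$, and hence $P$. Since $Z$ is cyclic, $P/P'$ has two generators unless $P/Z=D_m$ with $m$ even and $P$ maps onto $\Z_2^3$. That case is treated in Appendix~\ref{app:Pauli}. All other dihedral cases are covered by Section~\ref{sec:cyclic}.

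Now let $P/Z=A_4$ or $S_4$. By Lemma~\ref{lem:center}, $M=\tau(P)$. The map $\tau$ factors through $P/P'Z$, which has prime order. We have
\begin{equation}\label{eq:adjust}
[\alpha z^j,\beta z^k]_E=[\alpha,\beta]_E\,\tau(\beta^j\alpha^{-k}).
\end{equation}
The last factor runs over all of $M$, unless both $\alpha$ and $\beta$ lie in $P'Z$.

Fix generators $\alpha',\beta'$ of $P$, and let $g\in E'$. Since $w(P)=1$, there are $\alpha,\beta$ with $[\alpha,\beta]_E[\alpha',\beta']_E\in gM$. If $\alpha$ or $\beta$ lies outside $P'Z$, we adjust this pair by Eq.~\eqref{eq:adjust} to obtain $g$. Otherwise, we first multiply $\alpha$ by a scalar so that $\alpha\in zP'$, and then adjust the pair $\alpha',\beta'$ to obtain $g$. The four resulting twists generate a subgroup that maps onto $P/Z$. It contains $P'$, hence $z$, and so it equals $P$. In both cases $g$ is good.

\subsection{Groups of type (D)}

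We first find a pair $\alpha',\beta'$ whose images generate $S_3$ and for which $I_{\langle\alpha',\beta'\rangle}=I_P$. Put $z=\omega\mathbf1$.

For $S_4$ and $\Delta(96)$, take $b$ and $y=(1,0,-1)\,c$. The conjugates of $y^2=(1,1,-2)$ under $b$ generate $(1-b)A_N=A_N$, so this pair generates $P$. The group $\Z_3\times S_4$ is generated by $b$ and $zy$, since $y$ has order four.

The groups $\Delta(54)$ and $\Delta(216)$ need three generators, so here we use the rank of the lattice. They contain $z$, and
\begin{equation}
F=\Lambda/(1-z)\Lambda\cong\F_3^3 .
\end{equation}
They are generated by their involutions $t$ lying over transpositions, namely the elements $(j,-j,0)\,c$ and their conjugates under $b$. Each $t$ has eigenvalues $1,-1,-1$ on the rank-three $\Z[\omega]$-module $\Lambda$. Hence $(1-t)F$ is a plane, and $I_P/(1-z)\Lambda$ is the sum of these planes.

If some $t,t'$ over different transpositions give different planes, those two planes span $F$. Otherwise all the planes coincide, and we choose any $t,t'$ over different transpositions. In both cases $I_{\langle z,t,t'\rangle}=I_P$. Since $z$ and $t$ are powers of $zt$, the pair $zt,t'$ has the required properties.

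Now let $g\in E'$. The commutator $[\alpha',\beta']_E$ lies over a 3-cycle. After exchanging $\alpha'$ and $\beta'$ if necessary, so does $g[\alpha',\beta']_E^{-1}$. Appendix~\ref{app:D} shows that every element of $E'$ over a 3-cycle is a commutator. Therefore $g$ is good.

\subsection{Exceptional groups}

Here it suffices to show that $P$ has two generators $\alpha',\beta'$ and that $w(E)=1$. Then $g[\alpha',\beta']_E^{-1}$ is a commutator for every $g\in E'$, so $g$ is good.

The group $PSL(2,7)$ has two generators. In this case $E'$ is a perfect central extension of $P$, so it is $PSL(2,7)$ or $SL(2,7)$. All elements of these two groups are commutators \cite{LOST1,LOST2}.

For $\Sigma(36\times3)$ and $\Sigma(72\times3)$, the Sylow 2-subgroups $\Z_4$ and $Q_8$ have trivial multipliers. By Lemma~\ref{lem:center}, we then have $M=\tau(\Delta(27))$. But $\tau$ is a homomorphism on all of $P$, and $\Delta(27)\subset P'$. Thus $M=1$ and $w(E)=w(P)=1$.

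The center of these two groups lies in $P'$, so it remains to generate the affine group $\F_3^2\rtimes Q$ by two elements. An element of order four acts irreducibly on $\F_3^2$. For $Q=\Z_4$, take such an element and a non-zero translation. For $Q=Q_8$, take two affine maps with different fixed points whose linear parts generate $Q_8$. The product of their squares is a non-zero translation.

Together with the appendices, this completes the proof of Theorem~\ref{thm:space}. \qed

\subsection{Generic properties for space groups}

The theorem gives a finite test for the loop order of any coupling. Choose an element $x_\theta\in S$ over each $\theta\in P$. The class of $g_i\in S$ is a finite union of cosets $I_{\langle\theta_i\rangle}h_i$, where $h_i=x_\theta g_ix_\theta^{-1}$ and $\theta_i$ is the twist of $h_i$. By Lemma~\ref{lem:lift} and Eq.~\eqref{eq:cosets}, we have $\ell\leq1$ if and only if
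\begin{equation}\label{eq:test}
h_1\cdots h_n\,[x_\alpha,x_\beta]\in I_{\langle\theta_1,\dots,\theta_n,\alpha,\beta\rangle}
\end{equation}
for some such $h_i$ and some $\alpha,\beta\in P$. Table~\ref{tab:rule} gives the resulting rule at every order. For $L\geq2$, the charges of Refs.~\cite{RV,HLPR} contain the complete space group selection rule.

\begin{table}[ht]
\centering
\caption{The space group selection rule for $P\subset SU(3)$.}
\label{tab:rule}
\begin{tabular}{|c||c|}\hline
order & necessary and sufficient condition\\ \hline\hline
tree & Eq.~\eqref{eq:test} with $\alpha=\beta=1$\\ \hline
one loop & Eq.~\eqref{eq:test} with some $\alpha,\beta\in P$\\ \hline
two or more loops & neutrality under $S/S'$\\ \hline
\end{tabular}
\end{table}

One loop suffices if $P$ is cyclic, or if $P$ is Abelian and $S=\Lambda\rtimes P$. Indeed, $S'=I_P$ in these cases, and Lemma~\ref{lem:lift} applies to commuting lifts of a generating pair. In general, the bound two is sharp. Section~\ref{sec:216} gives one example. In the next two, $w(P)=1$ and the second loop is due to the shifts.

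\subsubsection{Example: $T^6/S_3$}

Every non-trivial element of $S_3\subset SU(3)$ fixes a complex line. By Lemma~\ref{lem:lift}(b), the translations that are commutators lie in four sublattices of rank four. The neutral translations form the lattice $I_P$, which has rank six. Hence $w(S)=2$ for every $S_3$ orbifold.

On the other hand, the product of the classes in a neutral coupling with a twisted sector contains an element over a 3-cycle. Such a coupling has $\ell\leq1$. The two-loop couplings therefore involve only untwisted strings, at least one of which winds.

\subsubsection{Example: $T^6/SL(2,3)$}

Let $\mathcal O$ be the ring of Hurwitz quaternions. Its unit group is $P=SL(2,3)$, and it contains $r=(-1+\mathbf i+\mathbf j+\mathbf k)/2$ of order three. Let $d:P\to\Z_3$ have kernel $Q_8$ and $d(r)=1$. Define $S=\Lambda\rtimes P$ by
\begin{equation}
\Lambda=\mathcal O\oplus\Z[\omega],\qquad g\cdot(q,X)=\left(g\,q\,r^{d(g)},\ \omega^{d(g)}X\right).
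\end{equation}
Choose the complex structure in which right multiplication by $r$ is the scalar $\omega$. The determinant of $g$ is then $\omega^{3d(g)}=1$, so $P\subset SU(3)$.

Let $\mathfrak p=(1+\mathbf i)\mathcal O$, so that $\mathcal O/\mathfrak p\cong\F_4$. We have $I_{Q_8}=\mathfrak p\oplus0$. The element $r$ acts on $\F_4$ as multiplication by $r^2\neq1$, so $I_P\supset\mathcal O\oplus0$.

The twist $-1=[\mathbf i,\mathbf j]$ has 16 fixed tori. They correspond to the space group elements $(-1,v)$ with $v\in\mathcal O/2\mathcal O$, and all of these elements are neutral. Every pair in $P$ with commutator $-1$ generates $Q_8$. By Lemma~\ref{lem:lift}, $(-1,v)$ is therefore a commutator exactly when $v\in\mathfrak p$. The coupling of this twisted sector to two untwisted strings without winding has
\begin{equation}
\ell=\begin{cases}1&\text{on the 4 fixed tori with }v\in\mathfrak p,\\ 2&\text{on the other 12 fixed tori.}\end{cases}
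\end{equation}
These strings have the same twist and the same residual charges. Their loop orders differ only because of their positions.

\section{Implications in string theory and model building}
\label{sec:phys}

The approximate symmetries of Refs.~\cite{DKMNO,Xu} restrict which tree-level couplings can enter a loop-induced coupling. Equation~\eqref{eq:degree} and our theorems determine how many must enter. In particular, a neutral cubic coupling starts at degree one, three or five. A coupling that first arises at three or more loops needs an ingredient beyond the orbifold selection rule.

All three orders can occur in one Yukawa matrix. In $\mathrm{Conj}(\Delta(216))$, assign the Higgs field to the class of $1$ and the three right-handed fields to that of $g_1$. Assign the left-handed fields to the classes of $1$, $b$ and $g_2$. Section~\ref{sec:typeD} then gives
\begin{equation}
(\ell_{ij})=\begin{pmatrix}2&2&2\\1&1&1\\0&0&0\end{pmatrix}.
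\end{equation}
With a loop factor $\epsilon$ and generic coefficients, this suggests mass ratios $\epsilon^2:\epsilon:1$. By Theorem~\ref{thm:point} and Section~\ref{sec:reduction}, $\Delta(216)$ is the only toroidal point group in $SU(3)$ whose point group rule has three such levels.

Two limitations should be kept in mind. First, we have assumed that all classes propagate. With a restricted spectrum, $\ell$ is only a lower bound, and additional zeros can survive to all orders \cite{SX}. Second, in string theory $\ell$ is the lowest genus at which consistent twisted boundary conditions exist. We have not computed string amplitudes. Gauge invariance, $R$-charge conservation or supersymmetric non-renormalization can still make an allowed amplitude vanish.

\section{Conclusions}
\label{sec:con}

We have determined when the non-invertible selection rules of orbifolds with $SU(3)$ holonomy become group-like. For point groups, this happens by one loop, except for $\Delta(6N^2)$ with $N=6,9,12,\dots$ and $\Sigma(360\times3)$. For these groups we have classified all two-loop couplings. For six-dimensional space groups, it always happens by two loops, and this bound is attained.

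It would be interesting to compute the genus-two amplitudes in the $\Delta(216)$ and $SL(2,3)$ examples. Our proof uses the classification of subgroups of $SU(3)$ and the rank of the lattice, so the corresponding bound for non-supersymmetric and asymmetric orbifolds remains open.

\appendix

\section{Subgroups of $U(2)$ with three generators}
\label{app:Pauli}

Here we treat the case left open in Section~\ref{sec:U2}, in which $P/Z=D_m$ with $m$ even and there is a surjection $\pi:P\to\Z_2^3$.

We first identify $P$. Since $D_m$ has two generators, $\pi(Z)\neq1$. Hence $Z\cap\ker\pi$ is the subgroup of squares in $Z$. Lifts of two distinct commuting half-turns anticommute, so $-1\in P'\subset\ker\pi$. Thus $-1$ is a square in $Z$, and Eq.~\eqref{eq:CR} gives $Z=\langle s\rangle$ with $s=i\mathbf1_2$.

A lift of a half-turn has the form $\zeta\sigma$, where $\sigma$ is a traceless involution. Its square $\zeta^2$ lies in $Z\cap\ker\pi=\{\pm1\}$, so $\sigma\in P$. These involutions and $s$ generate $P$, and all have determinant $-1$. It follows that $P=Z\cdot(P\cap SU(2))$. The second factor is binary dihedral and contains an element of order $2m$. Equation~\eqref{eq:CR} now forces $m=2$. Therefore $P$ is generated by the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$. Any two of them, together with $s$, also generate $P$.

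By Lemma~\ref{lem:center}, $M=\{1,\tau(\sigma_1),\tau(\sigma_2),\tau(\sigma_3)\}$, where $\tau(u)=[s,u]_E$. Moreover, $E'=M\cup M[\sigma_1,\sigma_2]_E$. The elements
\begin{equation}
[s,u]_E\,[\sigma_1,\sigma_2]_E\qquad\text{and}\qquad[s,\sigma_j]_E\,[\sigma_k,1]_E\quad(k\neq j)
\end{equation}
are good. They exhaust $E'$ unless $|M|=4$, in which case only the identity is missing. It remains to show, for $|M|=4$, that every $v\in I_P$ is a product of two commutators.

On $\mathbb C^3$ we have $s=\diag(i,i,-1)$, so $F=\Lambda/(1-s)\Lambda$ has order $|1-i|^4\cdot2^2=16$. Let $J=I_P/(1-s)\Lambda$. Since $F/J=K\supset M$, we have $|J|\leq4$. Any two of the three subgroups $J_j=(1-\sigma_j)F$ generate $J$. Thus either one of them equals $J$, or they are the three subgroups of order two in $J\cong\Z_2^2$. In both cases their union is $J$, so
\begin{equation}
I_P=\bigcup_{j=1}^3I_{\langle s,\sigma_j\rangle}.
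\end{equation}
Choose $j$ with $v\in I_{\langle s,\sigma_j\rangle}$, and let $x,y\in S$ lie over $s,\sigma_j$. By Lemma~\ref{lem:lift}, $v[x,y]$ is a commutator. Hence $v=(v[x,y])\,[y,x]$ is a product of two commutators.

\section{Commutators in central extensions of type (D)}
\label{app:D}

Let $P$ be of type (D). It has no invariant vector, so $K$ and $E$ are finite. We show that every $g\in E'$ over a 3-cycle is a commutator.

The group $A$ is generated by $a$ and $bab^{-1}$, which come from a basis of the lattice $\mu^{-1}R$. Hence $\hat A'$ is generated by the central element $\kappa=[a,bab^{-1}]_E$. A transposition reverses the orientation of this lattice but fixes $\kappa$, so $\kappa^2=1$.

Apply Lemma~\ref{lem:lift}(b) to $E/\langle\kappa\rangle$ and its Abelian normal subgroup $B=\hat A/\langle\kappa\rangle$. We find that $g$ is $h$ or $h\kappa$, where
\begin{equation}
h=[x,y]=x\tilde x,\qquad\tilde x=yx^{-1}y^{-1},
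\end{equation}
and $x,\tilde x$ lie over the same 3-cycle. It remains to show that $h\kappa$ is a commutator when $\kappa\neq1$.

Let $\rho$ be the action of $x$ on $B$, so that $\rho^3=1$. Let $B_2$ be the Sylow 2-subgroup of $B$, and put $B_0=(1-\rho)B_2$. On $B_0$ we have $(1-\rho)(1-\rho^2)=3$, so both factors are invertible. Let $Y\subset E$ be the preimage of $B_0$, which has order $2|B_0|$.

Since $1+b+b^2=0$ on $A$, the group $Y$ maps onto the Sylow 2-subgroup of $A$. The commutator pairing on $A$ takes values in a group of order two, so it is trivial on elements of odd order. Consequently,
\begin{equation}\label{eq:kappa}
\kappa\in Y' .
\end{equation}

For $t=x,\tilde x,h$, let $t^Y\subset tY$ be the set of conjugates of $t$ under $Y$. By the invertibility above, $t^Y$ maps onto the whole coset $tB_0$ modulo $\kappa$. Thus $U=x^{-1}x^Y$ and $\tilde U=\tilde x^Y\tilde x^{-1}$ are subsets of $Y$ that contain $1$ and map onto $B_0$. The set
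\begin{equation}
D=x^Y\tilde x^Y=x\,U\tilde U\,\tilde x\subset hY
\end{equation}
is invariant under conjugation by $Y$. It consists of commutators, because $\tilde x$ is conjugate to $x^{-1}$.

Suppose that $h\kappa\notin D$. Then $D$ misses $h^Y\kappa$, which has at least $|B_0|$ elements. Hence $|U\tilde U|\leq|B_0|$. Both $U$ and $\tilde U$ lie in $U\tilde U$ and have at least $|B_0|$ elements, so $U=\tilde U=U\tilde U$. Therefore $U$ is a subgroup of index two in $Y$. It maps bijectively onto $B_0$, so it does not contain $\kappa$. But a subgroup of index two contains $Y'$, which contradicts Eq.~\eqref{eq:kappa}. Hence $h\kappa\in D$, and it is a commutator.

\end{document}
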